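\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Var}{Var}
\title[Lipschitz retractions onto measure algebras]{Lipschitz retractions of $L^1$ onto measure algebras and applications to injective groups}
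\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that, for every atomless measure, the indicator functions form a
Lipschitz retract of $L^1$, with a universal constant. Peng, Xie and Yang
recently obtained a uniformly continuous retraction from the
$[0,1]$-valued functions on the unit interval. Our construction compares a
smoothed input with a random threshold built from the martingale tail of
the same input. It follows that the Lebesgue measure algebra is an absolute
$1/2$-H\"older retract, that this modulus is optimal, and that Lipschitz
maps into it extend from subsets of Hilbert space. As an application, a
non-archimedean Polish group embeds in an injective group exactly when it
is left complete, and injective Polish groups which are not functionally
balanced exist in every exponent $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

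We consider only Hausdorff uniform spaces and groups. A uniform space $M$
is \emph{injective} if uniformly continuous maps into $M$ can always be
extended from a uniform subspace to the ambient space. A topological group
is \emph{injective}, or \emph{left complete}, if its left uniformity is
injective, or complete. It is \emph{functionally balanced} if its bounded
left uniformly continuous real functions are all right uniformly
continuous. Protasov~\cite{Protasov91} showed that the two uniformities of
a functionally balanced metrizable group coincide, and Peng, Xie and
Yang~\cite{PXYa} removed the metrizability assumption.

For a measure $\nu$, let $K(\nu)\subseteq L^1(\nu)$ consist of the
indicators of sets of finite measure. We identify sets with their
indicators, so that the distance in $K(\nu)$ is $\nu(A\triangle B)$. For
Lebesgue measure $\lambda$ on $I=[0,1]$ we write $\B=K(\lambda)$.

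Bessaga and Pe\l czy\'nski~\cite{BP72} proved that $\B$ is homeomorphic to
Hilbert space, so it is a topological absolute retract. The closest
predecessor of the present work is the paper~\cite{PXYb} of Peng, Xie and
Yang. They construct a uniformly continuous retraction onto $\B$ from the
set of $[0,1]$-valued functions with the $L^2$ metric, and deduce that $\B$
is injective. They then build an injective Polish group of exponent at most
four which is not functionally balanced, answering a question of Bouziad
and Troallic~\cite[Question~6]{BT07}. No modulus of continuity is stated
for their retraction. Our main result gives the best possible one, already
for the $L^1$ metric and for all atomless measures.

\begin{maintheorem}\label{thm:retraction}
There is a universal constant $L$ such that, for every atomless measure
$\nu$, there is an $L$-Lipschitz retraction from $L^1(\nu)$ onto $K(\nu)$.
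\end{maintheorem}

For a probability measure, the retraction is therefore Lipschitz from the
$L^p$ metric to the symmetric-difference metric for every $p\ge1$. A map
with modulus $o(t)$ on a convex set is constant, so the order of the
modulus cannot be improved. The hypothesis is also needed, since an atom of
finite measure disconnects $K(\nu)$.

By Theorem~\ref{thm:retraction}, the measure algebra inherits the extension
properties of $L^1$. This does not hold for general subsets of $L^1$, or
even for closed subspaces~\cite{Kalton12}. Naor~\cite{Naor26} recently
solved Ball's extension problem for the target $L^1$; see
also~\cite{OpenAI26}. His theorem is used in part~(iii) below.

\begin{maintheorem}\label{thm:extension}
The measure algebra $\B$ has the following properties.
\begin{enumerate}
\item[(i)] Every metric space containing $\B$ isometrically admits a
$1/2$-H\"older retraction onto $\B$.
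\item[(ii)] There is a complete separable metric space containing $\B$
isometrically such that the modulus $\varpi$ of every uniformly continuous
retraction onto $\B$ satisfies $\liminf_{t\to0}\varpi(t)/\sqrt t>0$.
\item[(iii)] Let $A$ be a subset of a complete separable metric space $X$.
For $0<\alpha\le1/2$, every $\alpha$-H\"older map $A\to\B$ has an
$\alpha$-H\"older extension to $X$. If $X=\ell^2$, every Lipschitz map
$A\to\B$ has a Lipschitz extension. In both cases the constant grows by at
most a universal factor.
\end{enumerate}
\end{maintheorem}

We turn to groups. A group is \emph{non-archimedean} if its open subgroups
form a neighbourhood base at the identity. For a Polish group $G$, let
$L^0(G)$ be the group of measurable maps $I\to G$ modulo null sets, with
the topology of convergence in measure. This is the completed form of the
Hartman--Mycielski construction~\cite{HM58}. As in~\cite{PXYb}, a group is
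\emph{bounded} if its left uniformly continuous real functions are bounded.

\begin{maintheorem}\label{thm:groups}
\leavevmode
\begin{enumerate}
\item[(i)] If $G$ is a left complete non-archimedean Polish group, then
$L^0(G)$ is a bounded injective Polish group. A non-archimedean Polish
group embeds in an injective group if and only if it is left complete.
\item[(ii)] For every $n\ge3$ there is an injective Polish group of
exponent exactly $n$ which is not functionally balanced. It is bounded,
locally finite and nilpotent of class two, and it has a compatible complete
left-invariant metric.
\end{enumerate}
\end{maintheorem}

Groups of exponent two are abelian, so the range of $n$ is optimal.

To explain the proof of Theorem~\ref{thm:retraction}, fix a uniformly
distributed random variable $U$. The retraction $f\mapsto\ind{\{U<f\}}$ is
isometric on the $[0,1]$-valued functions measurable for a $\sigma$-algebra
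independent of $U$, but it is discontinuous at $f=U$. The threshold must
therefore move with the input. From~\cite{PXYb} we take the ideas of
smoothing $f$ by conditional expectations at a depth depending on $f$, and
of joining approximations in shrinking neighbourhoods of the indicators.
There the depth is selected at random. We average over depths instead, and
we manufacture the threshold from the martingale tail of $f$. At accuracy
$\eps$, this threshold depends on $f$ with Lipschitz constant $O(1/\eps)$,
but it is needed only on a set of measure $O(\eps)$. The two factors cancel
once that set is suitably distributed among independent copies of the
threshold.

Section~\ref{sec:preliminaries} reduces the problem to a product model.
Section~\ref{sec:thresholds} constructs the thresholds, and
Section~\ref{sec:retraction} proves Theorem~\ref{thm:retraction}.
Theorems~\ref{thm:extension} and~\ref{thm:groups} are proved in
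Sections~\ref{sec:extension} and~\ref{sec:groups}.

\section{Notation and reductions}\label{sec:preliminaries}

We write $a\lesssim b$ if $a\le cb$ for a universal constant $c$, and we
put $\clip(t)=\min\{1,\max\{0,t\}\}$. Relations between measurable
functions are understood almost everywhere.

\subsection{The product model}\label{subsec:product}

Fix an infinite cardinal $\kappa$. Give $Y=\{0,1\}^\kappa$ and
$\Omega=Y^{\{0,1,2,\ldots\}}$ the product measures of fair bits, and let
$\mu$ be the measure on $\Omega$. We call the coordinate $\omega_n\in Y$
the $n$th \emph{level} of $\omega\in\Omega$. Let $\F_n$ be generated by the
levels $0,\ldots,n$, and let $E_n$ be the conditional expectation on
$\F_n$. Put
\[
 C=\{f\in L^1(\mu):0\le f\le1\},\qquad K=K(\mu).
\]
Both sets carry the $L^1$ metric. By partitioning the bits of each level,
we obtain identifications
\begin{equation}\label{eq:copies}
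 \Omega\cong\Omega^{\N},\qquad \Omega\cong(\Omega\times I)^k\quad(k\ge1)
\end{equation}
which preserve the measure and the levels. Here the copies of $I$ are made
from bits of level $0$. Thus conditioning on $\F_N$ fixes the coordinates
in $I$ and the levels $0,\ldots,N$ of every copy of $\Omega$. The copies
remain independent under this conditioning.

\begin{lemma}\label{lem:reduction}
If, for every infinite $\kappa$, there is an $L$-Lipschitz retraction
$C\to K$, then Theorem~\ref{thm:retraction} holds with the constant $L$.
\end{lemma}
\begin{proof}
Let $\nu$ be atomless. By Maharam's theorem~\cite{Maharam42}, every set of
finite positive measure contains a set of positive measure whose normalized
measure algebra is that of $\Omega$, for some infinite $\kappa$. Take a
maximal family $(A_i)$ of sets of the latter kind with pairwise null
intersections. Every set of finite measure is covered, up to a null set, by
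countably many $A_i$. Hence $L^1(\nu)$ is the $\ell^1$-sum of the spaces
$L^1(\nu|_{A_i})$. On each summand, clip to $[0,1]$ and apply the given
retraction. Normalizing the measure does not affect its Lipschitz constant.
These maps fix $0$, so they combine to an $L$-Lipschitz retraction of the
sum.
\end{proof}

\subsection{Quantiles and joining}

For a nonnegative $V\in L^1(I)$ and $\theta\in[0,1]$, let
\[
 Q(V,\theta)=\Bigl\{t\in I:\int_0^tV<\theta\int_0^1V\Bigr\}.
\]
This is an initial interval, and the integral of $V$ over it is
$\theta\norm V_1$.

\begin{lemma}\label{lem:quantile}
If $Q=Q(V,\theta)$ and $Q'=Q(V',\theta')$, then
\[
 \int_{Q\triangle Q'}V'\le2\norm{V-V'}_1+|\theta-\theta'|\,\norm{V'}_1.
\]
\end{lemma}
\begin{proof}
The intervals are nested, so the left side equals
$|\int_QV'-\int_{Q'}V'|$. This is at most
$\norm{V-V'}_1+\bigl|\theta\norm V_1-\theta'\norm{V'}_1\bigr|$.
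\end{proof}

\begin{lemma}\label{lem:joining}
There are maps $P_s:K\times K\to K$, $s\in[0,1]$, such that $P_0(a,b)=a$,
$P_1(a,b)=b$, $\norm{P_s(a,b)-a}_1\le\norm{a-b}_1$, and
\[
 \norm{P_s(a,b)-P_{s'}(a',b')}_1
 \le4\norm{a-a'}_1+3\norm{b-b'}_1+|s-s'|\,\norm{a'-b'}_1.
\]
\end{lemma}
\begin{proof}
Fix a uniformly distributed $\xi:\Omega\to I$. For a measurable set $D$,
put $V_D(t)=\mu(D\mid\xi=t)$ and
$\Sigma_sD=D\cap\{\xi\in Q(V_D,s)\}$. Then $\Sigma_0D=\varnothing$ and
$\Sigma_1D=D$. Since $\norm{V_D-V_{D'}}_1\le\mu(D\triangle D')$,
Lemma~\ref{lem:quantile} gives
\[
 \mu(\Sigma_sD\triangle\Sigma_{s'}D')\le3\mu(D\triangle D')+|s-s'|\mu(D').
\]
Define $P_s(a,b)=a\triangle\Sigma_s(a\triangle b)$.
\end{proof}

\section{Thresholds depending on the input}\label{sec:thresholds}

We first cut off a martingale tail of prescribed variance. We then convert
independent copies of a tail into a fair bit, and a sequence of such bits
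into a uniformly distributed threshold.

\subsection{The martingale tail}

For $f\in C$, put $d_n(f)=\norm{f-E_nf}_2^2$. This sequence decreases to
zero. With $\Delta_n=E_n-E_{n-1}$, we have
$\norm{\Delta_nf}_2^2=d_{n-1}(f)-d_n(f)$ for $n\ge1$. Since
$d_n(f)-d_n(g)=\int(f-g)\bigl(f+g-E_n(f+g)\bigr)\,d\mu$,
\begin{equation}\label{eq:energy}
 |d_n(f)-d_n(g)|\le2\norm{f-g}_1\qquad(f,g\in C).
\end{equation}
Given $\rho>0$, let $\chi(t)=\clip(2-t/\rho)$. For $n\ge1$ and $s\in[0,1]$,
put $t_n(f,s)=(1-s)d_n(f)+sd_{n-1}(f)$, and define
\[
 m_n(f)=\Bigl(\int_0^1\chi(t_n(f,s))^2\,ds\Bigr)^{1/2},\qquad
 H_\rho f=\sum_{n\ge1}m_n(f)\,\Delta_nf.
\]

\begin{lemma}\label{lem:tail}
Let $f,g\in C$ and $N\ge0$.
\begin{enumerate}
\item[(a)] We have $f-H_\rho f\in C$, $|H_\rho f|\le1$,
$\int H_\rho f\,d\mu=0$, and
$\min\{\rho,d_0(f)\}\le\norm{H_\rho f}_2^2\le2\rho$.
\item[(b)] If $d_N(f)\le\rho$, then $f-H_\rho f$ is $\F_N$-measurable. If
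$d_N(f)\ge2\rho$ or $N=0$, then $E_NH_\rho f=0$.
\item[(c)] If $\eta=\norm{f-g}_1\le\rho/2$, then $H_\rho f-H_\rho g=a+b$,
where $\norm a_1\le2\eta$, $\norm b_2\le4\eta/\sqrt\rho$ and
$\int b\,d\mu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $m_n(f)$ is nondecreasing and is eventually $1$. Setting
$m_0=0$ and summing by parts, we obtain the finite convex combination
\begin{equation}\label{eq:convex}
 H_\rho f=\sum_{n\ge1}\bigl(m_n(f)-m_{n-1}(f)\bigr)(f-E_{n-1}f).
\end{equation}
Also $\norm{H_\rho f}_2^2=\int_0^{d_0(f)}\chi(t)^2\,dt$ by orthogonality.
These formulas give~(a). If $d_N(f)\le\rho$, then $m_n(f)=1$ for $n>N$. If
$d_N(f)\ge2\rho$, then $m_n(f)=0$ for $n\le N$. This gives~(b).

For (c), take
\[
 a=\sum_{n\ge1}m_n(g)\Delta_n(f-g),\qquad
 b=\sum_{n\ge1}\bigl(m_n(f)-m_n(g)\bigr)\Delta_nf.
\]
As in~\eqref{eq:convex}, $a$ is a convex combination of the functions
$(f-g)-E_{n-1}(f-g)$, so $\norm a_1\le2\eta$. By~\eqref{eq:energy},
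$|t_n(f,s)-t_n(g,s)|\le2\eta\le\rho$. Hence the values of $\chi$ at these
two points differ by at most $2\eta/\rho$, and they agree if
$t_n(f,s)\ge3\rho$. The triangle inequality in $L^2(ds)$ now yields
\[
 \norm b_2^2\le\frac{4\eta^2}{\rho^2}\sum_{n\ge1}
 \bigl(d_{n-1}(f)-d_n(f)\bigr)\,\lambda\{s:t_n(f,s)<3\rho\}
 \le\frac{12\eta^2}{\rho}.\qedhere
\]
\end{proof}

\subsection{A fair bit}

The next construction serves the same purpose as von Neumann's extraction
of a fair bit from a biased source~\cite{vN51}, and it is stable under
perturbation of the source. Let $W:\Omega\to[-1,1]$ be nonzero with mean
zero. At a point $(\omega^i)_{i\ge1}\in\Omega^{\N}$, put $W_i=W(\omega^i)$
and
\[
 p_0=\tfrac12,\qquad p_i=p_{i-1}+p_{i-1}(1-p_{i-1})W_i.
\]
This is a martingale with values in $[0,1]$. Denote its limit by
$\beta(W)$, regarded as a function on $\Omega$ through~\eqref{eq:copies}.

\begin{lemma}\label{lem:bit}
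The function $\beta(W)$ is an indicator. If $E_NW=0$, then
$E_N\beta(W)=1/2$. Moreover, let $0<\rho\le1$, and let $W,W'$ be two such
functions with $\norm W_2^2,\norm{W'}_2^2\in[\rho,2\rho]$. If $W-W'=a+b$
and $b$ has mean zero, then
\begin{equation}\label{eq:bit}
 \norm{\beta(W)-\beta(W')}_1\lesssim
 \frac{\norm a_1}{\rho}+\frac{\norm b_2}{\sqrt\rho}.
\end{equation}
\end{lemma}
\begin{proof}
Put $u_i=p_i(1-p_i)$. Then $u_i=u_{i-1}AB$, where $A=1+(1-p_{i-1})W_i$ and
$B=1-p_{i-1}W_i$ are nonnegative. Since $A-B=W_i$ and $A+B\le3$,
\[
 \sqrt{AB}=\frac{A+B}2-\frac{(A-B)^2}{2(\sqrt A+\sqrt B)^2}
 \le\frac{A+B}2-\frac{W_i^2}{12}.
\]
Given $\omega^1,\ldots,\omega^{i-1}$, both $A$ and $B$ have mean one.
Consequently,
\begin{equation}\label{eq:decay}
 \E u_i^2\le\E u_i\le\E\sqrt{u_i}\le\exp\bigl(-i\norm W_2^2/12\bigr),
\end{equation}
and the limit takes only the values $0$ and $1$. If $E_NW=0$, the $W_i$ are
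still independent with mean zero after conditioning on $\F_N$. Thus $(p_i)$
is still a bounded martingale, and $E_N\beta(W)=1/2$.

To prove~\eqref{eq:bit}, put $D_i=p_i-p_i'$ and $c_i=1-p_i-p_i'\in[-1,1]$.
Writing $a_i=a(\omega^i)$ and $b_i=b(\omega^i)$, we have
\[
 D_0=0,\qquad D_i=(1+c_{i-1}W_i')D_{i-1}+u_{i-1}a_i+u_{i-1}b_i.
\]
We regard this as a linear recursion with the given coefficients $c_i$ and
$u_i$. Let $\ell=\lceil1/\rho\rceil$. Then $D=D^*+\sum_{r\ge0}D^{(r)}$,
where $D^*$ solves the recursion with only the terms $u_{i-1}a_i$, and
$D^{(r)}$ solves it with only those terms $u_{i-1}b_i$ for which
$r\ell<i\le(r+1)\ell$. The factor $1+c_{i-1}W_i'$ is nonnegative and has
conditional mean one, so it preserves $L^1$ norms. By~\eqref{eq:decay},
\[
 \E|D_i^*|\le\norm a_1\sum_{j\ge0}\E u_j\lesssim\norm a_1/\rho.
\]
For $r\ell<i\le(r+1)\ell$, the increment
$c_{i-1}W_i'D^{(r)}_{i-1}+u_{i-1}b_i$ has conditional mean zero. Therefore
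\[
 \E\bigl(D_i^{(r)}\bigr)^2\le(1+4\rho)\,\E\bigl(D_{i-1}^{(r)}\bigr)^2
 +2e^{-r/12}\norm b_2^2.
\]
As $(1+4\rho)^\ell\le e^8$, it follows that
$\E|D_i^{(r)}|\lesssim e^{-r/24}\norm b_2/\sqrt\rho$ for these $i$. The
$L^1$ norm of $D_i^{(r)}$ is zero before this block and constant after it.
Sum over $r$ and let $i\to\infty$.
\end{proof}

\subsection{A uniformly distributed threshold}

The tail must lie strictly beyond the levels used by the smoothed input,
and it must exist even when the input is constant. We arrange both by a
shift. Fix a coordinate bit $\zeta:Y\to\{0,1\}$, and for $f\in C$ put
\[
 \widetilde f(\omega)=\tfrac12\bigl(\zeta(\omega_1)+f(\omega_2,\omega_3,\ldots)\bigr).
\]
Then $\widetilde f\in C$ and
$\norm{\widetilde f-\widetilde g}_1=\norm{f-g}_1/2$. We have
$d_1(\widetilde f)=\Var(f)/4$ and $d_N(\widetilde f)=d_{N-2}(f)/4$ for
$N\ge2$, while the bit $\zeta$ contributes $1/16$ to $d_0(\widetilde f)$.
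Hence
\begin{equation}\label{eq:shift}
 d_0(\widetilde f)\ge\tfrac1{16},\qquad
 d_N(\widetilde f)\ge\tfrac14d_{N-1}(f)\quad(N\ge1).
\end{equation}

\begin{proposition}\label{prop:threshold}
Let $0<\eps\le1$. One can assign to each $f\in C$ a measurable function
$U_f:\Omega\to I$ with the following properties. Suppose that
$\eta=\norm{f-g}_1\le\eps/16$, and let $N$ be the least index with
$\max\{d_N(f),d_N(g)\}\le\eps$.
\begin{enumerate}
\item[(a)] Each of $U_f$ and $U_g$ is uniformly distributed and independent
of $\F_N$.
\item[(b)] There is an $\F_N$-measurable $Z\ge0$ with
$\norm Z_1\lesssim\eta/\eps$ such that, for almost every value of the
levels $0,\ldots,N$ and for every $t\in I$,
\[
 \mu\bigl(\ind{\{U_f<t\}}\ne\ind{\{U_g<t\}}\bigm|\F_N\bigr)\le Z.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\rho=\eps/16$, $W_f=H_\rho\widetilde f$ and $\beta_f=\beta(W_f)$. By
\eqref{eq:shift} and Lemma~\ref{lem:tail}(a),
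$\rho\le\norm{W_f}_2^2\le2\rho$. Using $\Omega\cong\Omega^{\N}$ once more,
define
\[
 U_f(\omega^1,\omega^2,\ldots)=\sum_{i\ge1}2^{-i}\beta_f(\omega^i).
\]
If $N\ge1$, minimality and~\eqref{eq:energy} show that $d_{N-1}(f)$ and
$d_{N-1}(g)$ both exceed $\eps/2$. Then $d_N(\widetilde f)$ and
$d_N(\widetilde g)$ are at least $2\rho$. For every value of $N$,
Lemma~\ref{lem:tail}(b) thus gives $E_NW_f=E_NW_g=0$. By
Lemma~\ref{lem:bit}, the digits $\beta_f(\omega^i)$ are independent fair
bits given $\F_N$, and likewise for $g$. This proves~(a).

Lemma~\ref{lem:tail}(c), applied to $\widetilde f$ and $\widetilde g$,
and~\eqref{eq:bit} give $\norm{\beta_f-\beta_g}_1\lesssim\eta/\eps$.
Suppose that exactly one of $U_f,U_g$ is less than $t$, and let $i$ be the
first index at which their digits differ. Then $t\in[s,s+2^{1-i}]$, where
$s=\sum_{j<i}2^{-j}\beta_f(\omega^j)$. For fixed $i$, at most two of the
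$2^{i-1}$ equally likely values of $s$ have this property. Moreover, $s$ is
conditionally independent of $\omega^i$. So (b) holds with
\[
 Z=\sum_{i\ge1}2^{2-i}\bigl(E_N|\beta_f-\beta_g|\bigr)(\omega^i),
\]
whose integral is $4\norm{\beta_f-\beta_g}_1$.
\end{proof}

\section{A Lipschitz retraction}\label{sec:retraction}

The function $Z$ in Proposition~\ref{prop:threshold} may be concentrated on
the small set where the threshold is used. We avoid this by letting
different points of that set use different copies of the threshold.

\subsection{Distributing a small set among copies}

Fix $0<\eps\le1$ and an integer $k\ge1$ with $2^k\eps\ge1$.
By~\eqref{eq:copies}, we write a point of $\Omega$ as
$(y_1,\xi_1,\ldots,y_k,\xi_k)$ with $y_j\in\Omega$ and $\xi_j\in I$. Let
$\G_j$ be generated by the first $j$ pairs. The backward truncation in the
next proof is modelled on the usual proof of Frostman's
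lemma~\cite[Theorem~8.8]{Mattila95}.

\begin{lemma}\label{lem:allocation}
One can assign to each $q\in C$ a measurable map
$J_q:\Omega\to\{1,\ldots,k\}$ such that, for all $q,q'\in C$,
\begin{gather}
 \sum_{j=1}^k\bigl\lVert\E[q\ind{\{J_q=j\}}\mid y_j]\bigr\rVert_\infty
 \le2\eps+2\norm q_1,\label{eq:load}\\
 \int_{\{J_q\ne J_{q'}\}}q\,d\mu\le4\norm{q-q'}_1.\label{eq:stability}
\end{gather}
If $q$ is $\F_N$-measurable, then so is $J_q$.
\end{lemma}
\begin{proof}
\emph{Construction.}
Put $c_j=2^j\eps$ and $V_k=q$. For $j=k,\ldots,2$, define
\[
 M_j=\E[V_j\mid\G_{j-1}],\qquad V_{j-1}=\min\{M_j,c_{j-1}\},\qquad
 \theta_j=1-V_{j-1}/M_j,
\]
with $\theta_j=0$ where $M_j=0$. Each $V_j$ is $\G_j$-measurable and at
most $c_j$. Regarding $V_j$ as a function of $\xi_j$ with the other
variables fixed, let
\[
 A_j=\bigl\{\xi_j\in Q\bigl(V_j(y_1,\xi_1,\ldots,y_j,\cdot\,),\theta_j\bigr)\bigr\}\in\G_j.
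\]
Let $J=J_q$ be the largest $j\ge2$ such that the point lies in $A_j$, and
let $J=1$ if there is none. We have used only pointwise operations and
integrations in some of the variables, and every $\xi_j$ has level $0$.
This proves the measurability assertion.

By the definition of $Q$,
\begin{equation}\label{eq:marked}
 \E[V_j\ind{A_j}\mid\G_{j-1},y_j]=\theta_j\,\E[V_j\mid\G_{j-1},y_j].
\end{equation}
Hence $\E[V_j(1-\ind{A_j})\mid\G_{j-1}]=V_{j-1}$, and downward induction
gives
\begin{equation}\label{eq:remaining}
 V_j=\E[q\ind{\{J\le j\}}\mid\G_j]\qquad(1\le j\le k).
\end{equation}

\smallskip
\noindent\emph{Proof of~\eqref{eq:load}.}
Let $j\ge2$. Where $\theta_j>0$ we have $c_j<2M_j$, so the right side
of~\eqref{eq:marked} is at most $2\theta_jM_j=2(M_j-V_{j-1})$. This function
is independent of $y_j$. As $\{J=j\}=A_j\cap\{J\le j\}$, we get
from~\eqref{eq:remaining} that
\[
 \E[q\ind{\{J=j\}}\mid y_j]=\E[V_j\ind{A_j}\mid y_j]
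 \le2\bigl(\norm{V_j}_1-\norm{V_{j-1}}_1\bigr).
\]
These bounds sum to at most $2\norm q_1$. The term $j=1$ is
$\E[V_1\mid y_1]\le2\eps$.

\smallskip
\noindent\emph{Proof of~\eqref{eq:stability}.}
Use primes for the objects associated with $q'$. For $j\ge2$, put
$\gamma_j=\E[\,|V_j-V_j'|\mid\G_{j-1}]$, so that $\gamma_j\ge|M_j-M_j'|$.
We claim that
\begin{equation}\label{eq:absorption}
 \E\bigl[\min\{V_j,V_j'\}\ind{A_j\triangle A_j'}\bigm|\G_{j-1}\bigr]
 \le3\bigl(\gamma_j-|V_{j-1}-V_{j-1}'|\bigr).
\end{equation}
Fix the first $j-1$ pairs and write $c=c_{j-1}$. By symmetry, there are
three cases. If $M_j,M_j'\le c$, both sets are empty and the right side is
nonnegative. If $M_j'\le c<M_j$, then $A_j'$ is empty and the left side is
at most
\[
 M_j-c=(M_j-M_j')-(c-M_j')\le\gamma_j-|V_{j-1}-V_{j-1}'|.
\]
If $M_j,M_j'>c$, then $V_{j-1}=V_{j-1}'=c$. Lemma~\ref{lem:quantile},
integrated over $y_j$, bounds the left side by
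\[
 2\gamma_j+|\theta_j-\theta_j'|M_j'
 =2\gamma_j+\frac c{M_j}|M_j-M_j'|\le3\gamma_j.
\]
This proves the claim.

A point with $J\ne J'$ lies in
$(A_j\triangle A_j')\cap\{J\le j\}\cap\{J'\le j\}$ for
$j=\max\{J,J'\}\ge2$. Therefore \eqref{eq:remaining}
and~\eqref{eq:absorption} give
\begin{align*}
 \int_{\{J\ne J'\}}\min\{q,q'\}\,d\mu
 &\le\sum_{j=2}^k\int_{A_j\triangle A_j'}\min\{V_j,V_j'\}\,d\mu\\
 &\le3\sum_{j=2}^k\bigl(\norm{V_j-V_j'}_1-\norm{V_{j-1}-V_{j-1}'}_1\bigr)
 \le3\norm{q-q'}_1.
\end{align*}
Finally, $q\le\min\{q,q'\}+|q-q'|$.
\end{proof}

\subsection{Rounding at a fixed scale}

For $f\in C$, let $\delta(f)$ be the $L^1$ distance from $f$ to $K$. It is
attained at $\ind{\{f>1/2\}}$ and is at most $1/2$. Put
$C_\eps=\{f\in C:\delta(f)\le\eps\}$.

\begin{theorem}\label{thm:scale}
For every $0<\eps\le1$ there is a map $T_\eps:C_\eps\to K$ such that
$\Lip(T_\eps)\lesssim1$ and $\norm{T_\eps f-f}_1\lesssim\eps$ for all
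$f\in C_\eps$.
\end{theorem}
\begin{proof}
For $f\in C_\eps$, put
\[
 \bar f=f-H_\eps f,\qquad p_f=\clip(3\bar f-1),\qquad
 q_f=\clip\bigl(6\min\{\bar f,1-\bar f\}-1\bigr).
\]
Note that $q_f=1$ wherever $0<p_f<1$. Cutoffs which are flat near $0$ and
$1$ let us measure an $L^2$ error on a small set only; compare the
de-H\"oldering maps of~\cite{Naor26}. Write $J(f)=J_{q_f}$, take $U_f$ from
Proposition~\ref{prop:threshold}, and define
\[
 T_\eps f=\ind{\{U_f(y_{J(f)})<p_f\}}.
\]
By Proposition~\ref{prop:threshold}(a) with $g=f$, each $U_f(y_j)$ lies in
$(0,1)$ almost everywhere.

\smallskip
\noindent\emph{The error.}
Let $h=\ind{\{f>1/2\}}$ and $B_f=\{|\bar f-h|>1/6\}$.
Lemma~\ref{lem:tail}(a) gives
$\norm{\bar f-h}_2\le\sqrt{2\eps}+\sqrt\eps$, so $\mu(B_f)\lesssim\eps$.
Outside $B_f$ we have $q_f=0$ and $T_\eps f=p_f=h$. Thus
\begin{equation}\label{eq:small}
 \norm{q_f}_1\lesssim\eps,\qquad\norm{T_\eps f-f}_1\lesssim\eps.
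\end{equation}
Now let $f,g\in C_\eps$ and $\eta=\norm{f-g}_1$. If $\eta>\eps/16$,
then~\eqref{eq:small} already gives
$\norm{T_\eps f-T_\eps g}_1\lesssim\eta$. Assume from now on that
$\eta\le\eps/16$.

\smallskip
\noindent\emph{The smoothed inputs.}
By Lemma~\ref{lem:tail}(c), $\bar f-\bar g=a+b$ with $\norm a_1\le3\eta$ and
$\norm b_2\le4\eta/\sqrt\eps$. On $B=B_f\cup B_g$, the Cauchy--Schwarz
inequality gives
\[
 \int_B|\bar f-\bar g|\,d\mu\le\norm a_1+\mu(B)^{1/2}\norm b_2\lesssim\eta.
\]
Outside $B$, both $q_f$ and $q_g$ vanish, and $p_f\ne p_g$ only where
$|\bar f-\bar g|\ge2/3$. The latter set has measure at most
$3\norm a_1+9\norm b_2^2\lesssim\eta$. Since the cutoffs are Lipschitz,
\begin{equation}\label{eq:data}
 \norm{p_f-p_g}_1+\norm{q_f-q_g}_1\lesssim\eta.
\end{equation}

\smallskip
\noindent\emph{The outputs.}
Take $N$ and $Z$ from Proposition~\ref{prop:threshold}. By
Lemmas~\ref{lem:tail}(b) and~\ref{lem:allocation}, the functions
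$p_f,p_g,q_g,J(f),J(g)$ are $\F_N$-measurable. We pass from $T_\eps f$ to
$T_\eps g$ through the indicators
\[
 X=\ind{\{U_f(y_{J(f)})<p_g\}},\qquad X'=\ind{\{U_f(y_{J(g)})<p_g\}}.
\]
First, $U_f(y_{J(f)})$ is uniformly distributed given $\F_N$. Hence
\[
 \norm{T_\eps f-X}_1=\norm{p_f-p_g}_1.
\]
Second, $X\ne X'$ only where $J(f)\ne J(g)$ and $0<p_g<1$. There $q_g=1$,
so \eqref{eq:stability} gives
\[
 \norm{X-X'}_1\le4\norm{q_f-q_g}_1.
\]
Third, $X'\ne T_\eps g$ only where $0<p_g<1$. Conditioning on $\F_N$, and
using Proposition~\ref{prop:threshold}(b), \eqref{eq:load}
and~\eqref{eq:small}, we obtain
\[
 \norm{X'-T_\eps g}_1
 \le\sum_{j=1}^k\int q_g\ind{\{J(g)=j\}}Z(y_j)\,d\mu
 \le\bigl(2\eps+2\norm{q_g}_1\bigr)\norm Z_1\lesssim\eta.
\]
Together with~\eqref{eq:data}, these three estimates give
$\norm{T_\eps f-T_\eps g}_1\lesssim\eta$.
\end{proof}

\subsection{Joining the scales}

\begin{proof}[Proof of Theorem~\ref{thm:retraction}]
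By Lemma~\ref{lem:reduction}, we need only retract $C$ onto $K$. Write
$T^{(n)}=T_{2^{-n}}$. The shells
\[
 S_n=\{f\in C:2^{-n-1}\le\delta(f)\le2^{-n}\}\qquad(n\ge1)
\]
cover $C\setminus K$. Let $R$ be the identity on $K$, and put
\[
 R(f)=P_{s_n(f)}\bigl(T^{(n)}f,T^{(n-1)}f\bigr),\qquad
 s_n(f)=2^{n+1}\delta(f)-1\qquad(f\in S_n).
\]
On $S_n\cap S_{n+1}$ both definitions give $T^{(n)}f$. On $S_n$ we have
$\Lip(s_n)\le2^{n+1}$ and $\norm{T^{(n)}f-T^{(n-1)}f}_1\lesssim2^{-n}$.
Lemma~\ref{lem:joining} and Theorem~\ref{thm:scale} therefore show that
\begin{equation}\label{eq:shell}
 \Lip(R|_{S_n})\lesssim1,\qquad \norm{R(f)-f}_1\lesssim\delta(f)\quad(f\in C).
\end{equation}

Let $f,g\in C$ with $\delta(g)\le\delta(f)$. If
$\delta(f)\le2\norm{f-g}_1$, the second estimate gives
$\norm{R(f)-R(g)}_1\lesssim\norm{f-g}_1$. Otherwise
$\delta(g)>\delta(f)/2$, so $f$ and $g$ lie in one shell or in two
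consecutive shells. In the latter case, the segment from $f$ to $g$
contains a point of both shells, by continuity of $\delta$. One or two
applications of the first estimate in~\eqref{eq:shell} complete the proof.
\end{proof}

\section{Extension properties}\label{sec:extension}

We use Minty's theorem~\cite{Minty70}: for $0<\alpha\le1/2$, an
$\alpha$-H\"older map from a subset of any metric space into a Hilbert
space extends to the whole space with the same constant. We also use
Isbell's result that a cube $[0,D]^S$ with the supremum metric is injective
for every set $S$~\cite[Corollary~1.3]{Isbell61}.

\begin{lemma}\label{lem:absolute}
Let $M$ be a bounded metric space and let $\nu$ be atomless. Suppose that
there are Lipschitz maps $\iota:M\to K(\nu)$ and $\pi:K(\nu)\to M$ with
$\pi\circ\iota=\mathrm{id}_M$. Then every metric space $X\supseteq M$ admits
a $1/2$-H\"older retraction onto $M$. In particular, $M$ is injective, and
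its uniformly continuous real functions are bounded.
\end{lemma}
\begin{proof}
As a map into $L^2(\nu)$, $\iota$ is $1/2$-H\"older and takes values in a
closed ball centred at zero. Extend it to $X$ by Minty's theorem, and
compose with the nearest-point projection onto that ball. The map
$h\mapsto h^2$ is Lipschitz from the ball to $L^1(\nu)$ and fixes
indicators. Apply it, then the retraction of Theorem~\ref{thm:retraction},
and then $\pi$. This gives the required retraction.

Now embed $M$ isometrically in a cube $[0,D]^M$. The cube is injective.
Being bounded and convex, it has only bounded uniformly continuous real
functions. Both properties pass to uniform retracts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Part (i) is Lemma~\ref{lem:absolute} with $M=\B$.

For (iii), let $\mathsf e(X;M)$ be the infimum of the factors by which
Lipschitz constants must grow when $M$-valued maps are extended from
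subsets of $X$. Naor~\cite[Corollary~7]{Naor26} proved that
$\mathsf e(X;L^1(I))\lesssim\mathsf e(X;L^2(I))^2$ for complete separable
$X$. By Theorem~\ref{thm:retraction},
\[
 \mathsf e(X;\B)\lesssim\mathsf e(X;L^2(I))^2.
\]
The right side is $1$ for $X=\ell^2$ by Kirszbraun's
theorem~\cite{Kirszbraun34}. By Minty's theorem, it is also $1$ when the
metric of $X$ is replaced by its $\alpha$th power with $\alpha\le1/2$.

For (ii), we adapt a familiar argument on the discrete cube;
compare~\cite{NR17}. Embed $\B$ isometrically in $\ell^\infty$. Let $n$ be
odd, let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be Rademacher functions on $I$,
and put
\[
 F(x)=\ind{\{\langle x,\sigma\rangle>0\}}\in\B\qquad(x\in\{-1,1\}^n).
\]
Write $|x-y|$ for the Hamming distance. Suppose that $m=|x-y|$ lies in
$[1,n/2]$. Then $\langle x,\sigma\rangle=S+S'$ and
$\langle y,\sigma\rangle=S-S'$, where $S$ and $S'$ are independent sums of
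$n-m$ and $m$ signs. The indicators differ only if $|S|\le|S'|$. Each value
of $S$ has probability $O(n^{-1/2})$, and $\E|S'|\le\sqrt m$. Hence, for a
universal $c\ge2$, all $x,y$, and every $r>0$,
\[
 \norm{F(x)-F(y)}_1\le c\sqrt{|x-y|/n}\le r+t|x-y|,
 \qquad\text{where }t=\frac{c^2}{4rn}.
\]
Taking the minimum coordinatewise in $\ell^\infty$, put
$F_{n,r}(x)=\min_y\bigl(F(y)+t|x-y|\bigr)$. This point is within $r$ of
$F(x)$, and adjacent vertices have images at distance at most $t$. Let $X$
be the closure of the union of $\B$ and all these points, for odd $n$ and
rational $r>0$.

Let $\varrho:X\to\B$ be a uniformly continuous retraction with modulus
$\varpi$. Fix a rational $r>0$ with $\varpi(r)\le1/64$, and put
$G=\varrho\circ F_{n,r}$. Then $\norm{G(x)-F(x)}_2\le1/8$. By Khintchine's
inequality,
$\int F(x)\langle x,\sigma\rangle
=\frac12\int|\langle x,\sigma\rangle|\ge\sqrt n/4$.
Thus $\int G(x)\langle x,\sigma\rangle\ge\sqrt n/8$ for every $x$. Let $x^i$
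be $x$ with its $i$th sign changed. Averaging over $x$ gives
\[
 \frac{\sqrt n}8\le\frac12\sum_{i=1}^n\E_x\,x_i
 \int\bigl(G(x)-G(x^i)\bigr)\sigma_i\,d\lambda\le\frac n2\,\varpi(t).
\]
So $\varpi(c^2/(4rn))\ge1/(4\sqrt n)$ for every odd $n$. Since $\varpi$ is
nondecreasing, (ii) follows.
\end{proof}

\section{The topological groups}\label{sec:groups}

\subsection{Groups of measurable maps}

\begin{proof}[Proof of Theorem~\ref{thm:groups}\textup{(i)}]
Choose a base of open subgroups $G=G_0\supseteq G_1\supseteq\cdots$ at the
identity, and put $d(x,y)=\inf\{2^{-n}:x^{-1}y\in G_n\}$. This metric
induces the left uniformity, so it is complete. On the Polish group
$L^0(G)$,
\[
 D(f,g)=\int_Id(f(t),g(t))\,dt
\]
is a compatible complete left-invariant metric. The constant maps form a
closed copy of $G$.

Let $\mathcal T$ be the countable disjoint union of the coset spaces
$G/G_n$, $n\ge1$. Define a measure $w$ on $\mathcal T$ by giving each
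element of $G/G_n$ the weight $2^{-n}$. For $x\in G$, put
$\iota_0(x)=\{xG_n:n\ge1\}\subseteq\mathcal T$. Then
$w(\iota_0(x)\triangle\iota_0(y))=2d(x,y)$.

Fix a point in each coset, including $G$ itself. Given
$S\subseteq\mathcal T$, define $\pi_0(S)\in G$ as follows. Start from the
coset $G$. If the current coset of $G_n$ contains exactly one element of
$S\cap(G/G_{n+1})$, move to that element. Otherwise stop and return the
fixed point of the current coset. If the procedure never stops, return the
unique point common to the chosen cosets, which exists by completeness. The
map $\pi_0$ is Borel on $\{0,1\}^{\mathcal T}$, and
$\pi_0\circ\iota_0=\mathrm{id}_G$. If $S$ and $S'$ first differ in
$G/G_{n+1}$, then $w(S\triangle S')\ge2^{-n-1}$, while $\pi_0(S)$ and
$\pi_0(S')$ lie in one coset of $G_n$. Hence
$d(\pi_0(S),\pi_0(S'))\le2w(S\triangle S')$.

The measure $\nu=\lambda\otimes w$ is atomless. Applying $\iota_0$ and
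$\pi_0$ in each fibre over $I$ gives $2$-Lipschitz maps
$\iota:L^0(G)\to K(\nu)$ and $\pi:K(\nu)\to L^0(G)$ whose composite
$\pi\circ\iota$ is the identity. By Lemma~\ref{lem:absolute}, the group
$L^0(G)$ is injective and bounded.

Conversely, an injective uniform space is a uniform retract of its
completion, so it is complete. A Polish subgroup of a Hausdorff group is
closed. Therefore every Polish subgroup of an injective group is left
complete.
\end{proof}

\subsection{Examples of every exponent at least three}

\begin{proof}[Proof of Theorem~\ref{thm:groups}\textup{(ii)}]
For a prime $p$, consider the Heisenberg group
$\Gamma_p=\mathbb F_p\times\mathbb F_p^{(\N)}\times\mathbb F_p^{\N}$ with
multiplication
\[
 (z,v,w)(z',v',w')=(z+z'+\langle w,v'\rangle,\ v+v',\ w+w').
\]
The second factor consists of the finitely supported sequences. The first
two factors are discrete, and the third has its compact product topology.
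This group is Polish, non-archimedean, and nilpotent of class two. It is
locally compact, hence left complete. The formula
\[
 (z,v,w)^m=\Bigl(mz+\tbinom m2\langle w,v\rangle,\ mv,\ mw\Bigr)
\]
shows that its exponent is $p$ for odd $p$, and $4$ for $p=2$.

Given $n\ge3$, let $p$ be an odd prime divisor of $n$ if there is one, and
let $p=2$ otherwise. Then $G=\Gamma_p\times\mathbb Z/n\mathbb Z$ has
exponent $n$. The group $L^0(G)$ satisfies the same identities as $G$, so it
has exponent $n$ and class two. In particular, it is locally finite. By
part~(i), it is Polish, injective and bounded, and it has the complete
left-invariant metric $D$.

In the definition of $D$, take for $G_1$ the compact open subgroup of
elements $(0,0,w)\in\Gamma_p$. The coordinate $z$ is constant on its left
cosets. Consequently,
\[
 \Phi(f)=\lambda\{t\in I:z(f(t))\ne0\}
\]
is bounded and $1$-Lipschitz for $D$, hence left uniformly continuous. Let
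$e_j$ be the $j$th unit vector, and regard $u_j=(0,0,e_j)$ and
$g_j=(0,e_j,0)$ as constant maps. Then $(u_jg_j)g_j^{-1}=u_j$ tends to the
identity, whereas $\Phi(g_j)=0$ and $\Phi(u_jg_j)=1$. Thus $\Phi$ is not
right uniformly continuous.
\end{proof}

\begin{remark}
We have not determined the least constant $L$ in
Theorem~\ref{thm:retraction}. We also do not know whether the embedding
criterion in Theorem~\ref{thm:groups}(i) holds for all Polish groups.
\end{remark}

\end{document}
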